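\documentclass[twoside,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks[4]
\setlist[enumerate,1]{label=\textnormal{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rand}{\mathrm{rand}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{\textbf{Uniform and Superexponential Savings in the Butler--Costello--Graham Problem on Monochromatic Constellations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

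\begin{abstract}
Let \(Q\) be a rational pattern with \(k+1\ge3\) points and least common
denominator \(D\). Yang and Mao proved the conjecture of Butler, Costello, and
Graham that some two-coloring of \([n]\) has asymptotically fewer monochromatic
\(Q\)-constellations than a random coloring. The relative saving in their proof
can tend to zero as \(D\) grows. We obtain a relative saving of \(c/k^2\) for
every \(Q\), which gives the optimal dependence on the pattern for each fixed
\(k\). We also show that the random proportion \(2^{-k}\) can be replaced by
\((C\log D/\sqrt k)^{(k+1)/5}\). This is superexponentially small for every
pattern with \(\log D=o(\sqrt k)\). For almost all patterns we prove
superexponential decay whenever \(\log D=o(k)\), and an absolute relative saving
with no restriction on \(D\).
\end{abstract}

\section{Introduction}\label{sec:introduction}

A Ramsey theorem guarantees one monochromatic copy of a configuration. The
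corresponding multiplicity problem asks how few copies a coloring can have, and
its natural benchmark is the uniformly random coloring. In two-colored complete
graphs this benchmark is asymptotically optimal for triangles \cite{Goodman59},
but not for \(K_4\) \cite{Th89}. In the interval \([n]=\{1,\dots,n\}\) it can be
beaten for Schur triples \cite{RZ98,Sc99}, for short arithmetic progressions
\cite{LP12,PRS08}, and for all three-term equations \cite{CE23}. Longer
equations are studied in \cite{DMPT24}, and systems over finite fields in
\cite{KLM21}.

Butler, Costello, and Graham \cite{BCG10} considered the problem for a general
\emph{constellation pattern}, that is, a sequence of rationals
\[
Q=[q_0=0<q_1<\cdots<q_k=1].
\]
A \emph{\(Q\)-constellation in \([n]\)} is a subset of \([n]\) of the form
\(\{s+q_0d,\dots,s+q_kd\}\) with \(s,d\in\Z\) and \(d\ne0\). Let \(N_Q(n)\) be the
number of these sets, and let \(M_Q(\chi)\) be the number that are monochromatic
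under \(\chi:[n]\to\{\pm1\}\). For a uniformly random coloring the expected value
of \(M_Q\) is
\[
2^{-k}N_Q(n)=\gamma_{\rand}(Q)n^2+O_Q(n).
\]
If \(D\) is the least common denominator of the \(q_i\), then
\(\gamma_{\rand}(Q)\) equals \(1/(2^{k+1}D)\) when \(q_i+q_{k-i}=1\) for all \(i\),
and \(1/(2^kD)\) otherwise. Butler, Costello, and Graham showed that this
coefficient can be lowered for three-point patterns, and conjectured the same
for longer ones. Yang and Mao proved the conjecture.

\begin{theorem}[Yang and Mao \cite{YM26}]\label{thm:YM}
For every \(Q\) with \(k\ge2\) there are \(\delta_Q>0\) and two-colorings
\(\chi_n\) of \([n]\) with
\(M_Q(\chi_n)\le(\gamma_{\rand}(Q)-\delta_Q)n^2+O_Q(n)\).
\end{theorem}

We study how large the saving can be. Define
\[
\mu(Q)=\limsup_{n\to\infty}\ \min_\chi\frac{M_Q(\chi)}{N_Q(n)},
\qquad
\rho(Q)=2^k\mu(Q).
\]
Theorem~\ref{thm:YM} says that \(\rho(Q)<1\), and every positive
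\(\delta_Q<(1-\rho(Q))\gamma_{\rand}(Q)\) is admissible in it. The proof in
\cite{YM26} does not keep \(\rho(Q)\) away from \(1\), even for \(k=2\). For
example, if \(Q=[0,1/D,1]\), then the mixed correlation that drives that proof is
\(O(1/D)\). Our first theorem removes the dependence on \(D\).

\begin{theorem}\label{thm:uniform}
There is an absolute constant \(c>0\) such that every constellation pattern with
\(k\ge2\) satisfies
\[
\rho(Q)<1-\frac{c}{k^2}.
\]
In particular, Theorem~\ref{thm:YM} holds with
\(\delta_Q=c\,\gamma_{\rand}(Q)/k^2\).
\end{theorem}

Since \(\delta_Q\le\gamma_{\rand}(Q)\) always, the best \(\delta_Q\) has order
exactly \(1/D\) for each fixed \(k\), uniformly over all patterns. For long
patterns the saving can be far greater.

\begin{theorem}\label{thm:super}
There is an absolute constant \(C\) such that every constellation pattern with
\(k\ge2\) satisfies
\[
\mu(Q)\le\left(\frac{C\log D}{\sqrt k}\right)^{(k+1)/5}.
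\]
\end{theorem}

Thus \(\rho(Q)^{1/k}\to0\) along every sequence of patterns with
\(\log D=o(\sqrt k)\), and for these one may take
\(\delta_Q=(1-o(1))\gamma_{\rand}(Q)\). No arithmetic structure is required of
\(Q\). The closest earlier result concerns arithmetic progressions. After Fox and
Hunter \cite{FH26} proved that three-color van der Waerden numbers grow
superexponentially, a preprint of OpenAI \cite{OAI26} did so for two colors. Its
cyclic coloring gives \(\mu(Q)\le(k+1)^{-10^{-5}(k+1)}\) when \(q_i=i/k\) and
\(k\) is large.

Both of our bounds improve for typical patterns. For \(D\ge k\), let
\(\mathcal P(k,D)\) be the set of patterns with \(k+1\) points, all of which lie
in \(D^{-1}\Z\). Here \(D\) need not be the least denominator.

\begin{theorem}\label{thm:typical}
There are absolute constants \(c,C>0\) with the following property. Let
\(D\ge k\ge2\), and choose \(Q\) uniformly from \(\mathcal P(k,D)\).
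\begin{enumerate}
\item With probability at least \(1-e^{-k}\), we have
\(\mu(Q)\le(C\log D/k)^{(k+1)/10}\).
\item With probability at least \(1-e^{-ck}\), we have \(\rho(Q)<1-c\).
\end{enumerate}
\end{theorem}

It is natural to ask whether \(\rho(Q)<1-c\) holds for every pattern with
\(k\ge2\). We do not prove this. Our results show that an exception must have
\(k\) large and \(\log D\ge c\sqrt k\), and that exceptions form an exponentially
small part of \(\mathcal P(k,D)\). For an arbitrary pattern,
Theorems~\ref{thm:uniform} and~\ref{thm:super} together give
\(1-\rho(Q)\ge c\max\{k^{-2},(\log D)^{-4}\}\).

The proof of Theorem~\ref{thm:uniform} perturbs the random coloring, as in
\cite{YM26}. In place of two Fourier modes we use many narrow bumps whose widths
depend on their positions. The bumps are tuned to a most popular difference
\(h\) of the pattern. They give a fixed negative correlation at distance \(h\)
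and no positive correlation at its larger multiples. A character modulo \(h\)
removes all other distances, and the popularity of \(h\) controls the terms of
higher order.

The proof of Theorem~\ref{thm:super} adapts the construction of \cite{OAI26}. We
take from that paper the two coordinate systems related by a dilation, the mesh
refined near a cut, the use of local word counts in the local lemma, and the
sparse flips indexed by boxes and squared norms. Squared norms go back to
Behrend \cite{Behrend46}, and dilations by least common multiples also occur in
\cite{FH26}. The analysis in \cite{OAI26} cuts a progression into blocks of
consecutive terms according to a short period. A general pattern has no such
blocks, and it may cluster modulo integers much larger than \(k\). We therefore
build the dilation from the moduli at which the given pattern clusters, and we
bound it by the argument of Gallagher's larger sieve \cite{Gallagher71}.

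Section~\ref{sec:preliminaries} contains two transfer lemmas and some standard
tools. Section~\ref{sec:negative} proves Theorem~\ref{thm:uniform}.
Section~\ref{sec:torus} constructs a coloring of a torus, which is used in
Section~\ref{sec:completion} to prove Theorems~\ref{thm:super}
and~\ref{thm:typical}. Section~\ref{sec:applications} gives two applications.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, \(k\ge2\), \(K=k+1\), and \(a_i=Dq_i\). Logarithms are natural. In
Sections~\ref{sec:preliminaries} and~\ref{sec:negative}, \(D\) is the least
common denominator. By \cite[Proposition~2.1 and Lemma~2.2]{YM26}, the
\(Q\)-constellations in \([n]\) are the sets
\begin{equation}\label{eq:param}
\{s+a_0d,\dots,s+a_kd\},
\qquad d\in\Z\setminus\{0\},\quad s,\ s+Dd\in[n],
\end{equation}
and all of them arise from the same number of pairs \((s,d)\), namely one or
two. Proportions of constellations can therefore be computed over these pairs.

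\subsection{Two transfer lemmas}

Write \(L_i=L_i(x,y)=(1-q_i)x+q_iy\) and \(\Z_h=\Z/h\Z\). The first lemma extends
the bias model of \cite{YM26} by a residue class.

\begin{lemma}\label{lem:bias}
Let \(h\ge1\), and let \(b:[0,1]\times\Z_h\to[-1,1]\) be a step function in its
first variable. Put \(b_i=b(L_i(x,y),z+a_id)\), where \(x,y\in[0,1]\) and
\(z,d\in\Z_h\) are independent and uniform. Then
\[
\rho(Q)\le\frac12\E\left[\prod_{i=0}^k(1+b_i)+\prod_{i=0}^k(1-b_i)\right].
\]
Consequently, if \(b\) is random and has the same distribution as \(-b\), then
\(\rho(Q)\le\E\prod_i(1+b_i)\), where the expectation includes \(b\).
\end{lemma}

\begin{proof}
Color each \(s\in[n]\) independently, using \(+1\) with probability
\((1+b(s/n,s\bmod h))/2\). The probability that \eqref{eq:param} is
monochromatic is \(2^{-K}\) times the expression in brackets, evaluated at
\(x=s/n\), \(y=(s+Dd)/n\), and the residues of \(s\) and \(d\). For fixed
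residues this expression is Riemann integrable in \((x,y)\). The corresponding
points \((x,y)\) are, up to \(O(n)\) exceptions, the points of \([0,1]^2\) in a
translate of \(n^{-1}\Gamma\), where the lattice \(\Gamma\) is generated by
\((h,h)\) and \((0,Dh)\). Hence the expected monochromatic proportion tends to
\(2^{-k}\) times the stated bound. For every \(n\), some coloring does at least as
well as the expectation. The last assertion follows by averaging over \(b\).
\end{proof}

Let \(\T=\R/\Z\). Define
\[
P(Q)=\inf_{m,F}\ \Prob\bigl(F(x+a_0d)=\cdots=F(x+a_kd)\bigr),
\]
where \(m\ge1\), the map \(F:\T^m\to\{\pm1\}\) is Borel, and \(x,d\in\T^m\) are
independent and uniform. A nonzero integer multiple of \(d\) is again uniform.
Thus any common denominator may be used for \(D\) in this definition.

\begin{lemma}\label{lem:torus-transfer}
For every \(n\), we have \(\min_\chi M_Q(\chi)\le P(Q)N_Q(n)\). In particular,
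\(\mu(Q)\le P(Q)\).
\end{lemma}

\begin{proof}
Given \(F\), set \(\chi(s)=F(\alpha+s\beta)\) with \(\alpha,\beta\in\T^m\)
independent and uniform. For integers \(s\) and \(d\ne0\), the pair
\((\alpha+s\beta,d\beta)\) is uniform on \(\T^m\times\T^m\). Sum the resulting
probabilities over all constellations and take the infimum over \(F\).
\end{proof}

\subsection{Standard tools}

We use Hoeffding's inequality \cite{Hoeffding63} in the following form. For
independent uniform signs \(\epsilon_j\) and real weights \(s_j\),
\begin{equation}\label{eq:hoeffding}
\Prob\Bigl(\Bigl|\sum_j s_j\epsilon_j\Bigr|>t\Bigr)
\le2\exp\Bigl(-\frac{t^2}{2\sum_j s_j^2}\Bigr)\qquad(t>0).
\end{equation}
The next statement is the general local lemma \cite[Lemma~5.1.1]{AS16}, with the
weight of each event equal to twice its probability.

\begin{lemma}\label{lem:LLL}
Consider finitely many events, each determined by some of a finite set of
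independent random variables. Suppose that, for every event, the probabilities
of the events sharing a variable with it (itself included) sum to at most
\(1/4\). Then with positive probability none of the events occurs.
\end{lemma}

\begin{lemma}\label{lem:arrangement}
Let \(f_1,\dots,f_N\) be affine functions on \(\R^s\). As \(z\) ranges over
\(\R^s\), the set \(\{j:f_j(z)\ge0\}\) takes at most \((N+1)^s\) values.
\end{lemma}

\begin{proof}
Discard the constant functions and choose one point for each value. After a
small positive constant is added to every \(f_j\), these points lie in distinct
open regions of the arrangement \(\{f_j=0\}\). An arrangement of \(N\) hyperplanes
in \(\R^s\) has at most \(\sum_{i\le s}\binom Ni\le(N+1)^s\) regions.
\end{proof}

\section{A negative direction independent of the denominator}\label{sec:negative}

\subsection{Bumps with a one-sided correlation}

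For \(i<j\), put
\[
\delta_{ij}=q_j-q_i,\qquad
\bar q_{ij}=\frac{q_i+q_j}{2},\qquad
\sigma_{ij}=\frac{\delta_{ij}}{2\max\{\bar q_{ij},1-\bar q_{ij}\}}.
\]
Then \(\delta_{ij}/2\le\sigma_{ij}\le\delta_{ij}\). Split the indices into
\(V_1=\{i:q_i\le1/2\}\) and \(V_2=\{i:q_i>1/2\}\). Call a pair \(i<j\)
\emph{short} if it lies within one part. Short pairs exist because \(K\ge3\),
and they satisfy \(\sigma_{ij}\le1/3\). Indeed, in \(V_1\) we have
\(\sigma_{ij}=(q_j-q_i)/(2-q_i-q_j)\), so the inequality reads \(4q_j-2q_i\le2\).
The case of \(V_2\) is symmetric.

\begin{lemma}\label{lem:bumps}
Let \(c_0=1/15000\) and \(0<\sigma\le1/3\). There are finitely many disjoint
intervals \(B_l\subseteq[0,1]\) of length less than \(\sigma\), and step functions
\(g_l:[0,1]\to\{-1,0,1\}\) vanishing outside \(B_l\), such that the numbers
\[
T_{ij}=\sum_l\int_0^1\!\int_0^1g_l(L_i)g_l(L_j)\,dy\,dx\qquad(i<j)
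\]
have the following properties:
\begin{enumerate}
\item \(T_{ij}\le1\) for all \(i<j\);
\item \(T_{ij}\le0\) if \(\sigma_{ij}\ge\sigma\);
\item \(T_{ij}\le-c_0\) if \(\sigma\le\sigma_{ij}\le16\sigma/15\).
\end{enumerate}
\end{lemma}

\begin{proof}
The map \((x,y)\mapsto(s,s')=(L_i,L_j)\) has determinant \(\delta_{ij}\). It sends
\([0,1]^2\) onto a parallelogram \(\Pi\), and its inverse is
\begin{equation}\label{eq:inverse}
x=\frac{s+s'}2-\bar q_{ij}\,\frac{s'-s}{\delta_{ij}},
\qquad
y=\frac{s+s'}2+(1-\bar q_{ij})\,\frac{s'-s}{\delta_{ij}}.
\end{equation}
It follows that
\begin{equation}\label{eq:cone}
s+s'\le1\quad\text{and}\quad|s'-s|\le\sigma_{ij}(s+s')
\qquad\Longrightarrow\qquad(s,s')\in\Pi.
\end{equation}

For \(0<u\le1/3\), put \(w=\sigma u\) and
\[
I^-=\Bigl[u-\frac{7w}6,u-\frac{5w}6\Bigr),\quad
J=\Bigl[u-\frac w3,u+\frac w3\Bigr),\quad
I^+=\Bigl[u+\frac{5w}6,u+\frac{7w}6\Bigr).
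\]
The function \(g=\mathbf 1_{I^-}-\mathbf 1_J+\mathbf 1_{I^+}\) has integral zero.
It vanishes outside \(B=[u-7w/6,u+7w/6)\), which lies in \((0,1/2)\) and has
length at most \(7\sigma/9\).

Suppose that \(\sigma_{ij}\ge\sigma\), and take \(s,s'\in I^-\cup J\cup I^+\). If
one of them is in \(J\), then \(|s'-s|\le3w/2\) and \(s+s'\ge2u-3w/2\ge3u/2\). If
both are in \(I^-\), or both are in \(I^+\), then \(|s'-s|\le w/3\) and
\(s+s'\ge u\). In each case \eqref{eq:cone} gives \((s,s')\in\Pi\). Since
\(g(s)g(s')\) has integral zero over \(\R^2\), we obtain
\begin{equation}\label{eq:area}
\int_0^1\!\int_0^1g(L_i)g(L_j)\,dy\,dx
=-\frac{\operatorname{area}\bigl(((I^-\times I^+)\cup(I^+\times I^-))\setminus\Pi\bigr)}{\delta_{ij}}
\le0.
\end{equation}

Suppose also that \(\sigma_{ij}\le16\sigma/15\). Take \(s\) in the leftmost quarter
of \(I^-\) and \(s'\) in the rightmost quarter of \(I^+\). Then
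\(s+s'\le2u+w/12\le73u/36\), and so
\[
\sigma_{ij}(s+s')\le\frac{16}{15}\cdot\frac{73}{36}\,w<\frac{13}6\,w\le s'-s.
\]
If \(\bar q_{ij}\ge1/2\), then \eqref{eq:inverse} gives \(x<0\) at \((s,s')\).
Otherwise it gives \(y<0\) at \((s',s)\). The area in \eqref{eq:area} is therefore
at least \((w/12)^2\). As \(\delta_{ij}\le32\sigma/15\), the integral is at most
\(-\sigma u^2/310\).

Finally, let \(\tau=7\sigma/6\) and \(\beta=(1-\tau)/(1+\tau)\). Let \(g_l\) and
\(B_l\) correspond to \(u_l=\beta^l/3\) for \(l\ge0\). The intervals
\(B_l=[(1-\tau)u_l,(1+\tau)u_l)\) are disjoint, which gives (i), and
\eqref{eq:area} gives (ii). Moreover,
\[
\sum_{l\ge0}u_l^2=\frac1{9(1-\beta^2)}\ge\frac1{36\tau}=\frac1{42\sigma}.
\]
Since \(42\cdot310<15000\), a long enough finite initial segment gives (iii).
\end{proof}

\subsection{A most popular difference}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
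Let \(h\) be a value of \(a_j-a_i\) attained by the largest number of short
pairs. Let \(r\ge1\) be that number, and put \(\delta=h/D\).

We first choose \(\sigma\). Every pair of difference \(h\) has
\(\sigma_{ij}\in[\delta/2,\delta]\). This range is covered by the windows
\([s_t,s_{t+1})\), \(0\le t\le10\), where \(s_t=(\delta/2)(16/15)^t\); note that
\(s_{10}<\delta<s_{11}\). Keep only the windows with \(s_t\le1/3\). Let \(r_t\) be
the number of pairs of difference \(h\), short or not, with \(\sigma_{ij}\) in
window \(t\). Then \(\sum_tr_t\ge r\). Put \(R=1+2/c_0\), and choose \(t\) to
maximize \(r_tR^{-t}\). This gives
\[
\sum_{t'<t}r_{t'}\le\frac{r_t}{R-1}=\frac{c_0r_t}2,
\qquad
r_t\ge\frac{r}{11R^{10}}.
\]
Apply Lemma~\ref{lem:bumps} with \(\sigma=s_t\). Pairs of difference at least
\(2h\) have \(\sigma_{ij}\ge\delta\ge\sigma\). Hence
\begin{equation}\label{eq:gain}
\sum_{\substack{i<j\\ h\mid a_j-a_i}}T_{ij}\le-c_0r_t+\frac{c_0r_t}2\le-c_1r,
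\qquad c_1=\frac{c_0}{22R^{10}}.
\end{equation}

Let \(0<\lambda\le1/K\), and let the phases \(\phi_l\) be independent and uniform
in \([0,2\pi)\). We apply Lemma~\ref{lem:bias} to
\[
b(v,z)=\lambda\sum_lg_l(v)\cos\Bigl(\frac{2\pi z}h+\phi_l\Bigr).
\]
Fix \(x,y\), and put \(U_l=\{i:L_i\in B_l\}\). Expand \(\prod_i(1+b_i)\), writing
each cosine as half the sum of two exponentials. A term is indexed by a set
\(S\subseteq\bigcup_lU_l\) and signs \((\epsilon_i)_{i\in S}\). Its average over
the phases and over \(z,d\) vanishes unless
\begin{equation}\label{eq:balanced}
\sum_{i\in S\cap U_l}\epsilon_i=0\quad\text{for all }l,
\qquad\text{and}\qquad
\sum_{i\in S}\epsilon_ia_i\equiv0\pmod h.
\end{equation}
When \eqref{eq:balanced} holds, the average is
\((\lambda/2)^{|S|}\prod_l\prod_{i\in S\cap U_l}g_l(L_i)\). The empty set
contributes \(1\), and sets of odd size contribute nothing. After integration
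over \(x,y\), the sets of size two contribute at most \(-c_1r\lambda^2/2\), by
\eqref{eq:gain}.

To bound the other terms, let \(\psi(a)=\exp(2\pi\mathrm i\,ad/h)\) and
\[
W=\sum_l\Bigl|\sum_{i\in U_l}\psi(a_i)\Bigr|^2,\qquad 0\le W\le K^2.
\]
The moment \(\E_dW^s\) counts the sequences of \(s\) ordered pairs \((i,j)\), each
within one \(U_l\), whose differences \(a_i-a_j\) sum to zero modulo \(h\). A
signed set of size \(2s\) satisfying \eqref{eq:balanced} yields at least \(s!\)
such sequences: match positive with negative indices inside each \(U_l\), and
order the pairs. Each of these sequences determines the signed set. The terms
with \(|S|\ge4\) therefore contribute at most
\begin{equation}\label{eq:remainder}
\E\sum_{s\ge2}\frac{(\lambda^2W/4)^s}{s!}\le\frac{\lambda^4}{16}\E W^2.
\end{equation}

Let \(Y\) be the sum of \(\psi(a_j-a_i)\) over the short pairs \(i<j\) that lie
within one \(U_l\). Splitting each \(U_l\) into \(U_l\cap V_1\) and \(U_l\cap V_2\)
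gives \(W\le2(K+2|Y|)\). For \(\alpha\in\Z_h\), let \(n_\alpha\) be the total
number of short pairs with \(a_j-a_i\equiv\alpha\pmod h\). A pair within one
\(U_l\) satisfies \(\delta_{ij}|y-x|<\sigma\le h/D\), so its difference is less
than \(h/|y-x|\). At most \(2/|y-x|\) positive integers below this bound are
congruent to \(\alpha\). Each is the difference of at most \(r\) short pairs.
Orthogonality of characters now gives
\[
\E_d|Y|^2\le\sum_{\alpha\in\Z_h}\min\Bigl\{n_\alpha,\frac{2r}{|y-x|}\Bigr\}^2.
\]
The density of \(|y-x|\) is at most \(2\), and
\(\int_0^\infty\min\{n_\alpha,2r/v\}^2\,dv=4rn_\alpha\). Hence
\(\E|Y|^2\le8r\sum_\alpha n_\alpha\le4rK^2\), and
\[
\E W^2\le8K^2+32\E|Y|^2\le136\,rK^2.
\]
Together with \eqref{eq:remainder}, this proves
\[
\rho(Q)\le1-\frac{c_1r\lambda^2}2+9rK^2\lambda^4.
\]
Taking \(\lambda^2=c_1/(36K^2)\), we obtain \(\rho(Q)\le1-c_1^2r/(144K^2)\). The
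theorem follows because \(r\ge1\) and \(K<2k\).
\end{proof}

\subsection{An isolated difference}

The loss of \(k^2\) can be avoided when one difference has only small common
factors with all the others.

\begin{proposition}\label{prop:isolated}
Suppose that \(0<q_j\le1/2\), and put
\[
\theta=\sum_{\substack{i<i'\\(i,i')\ne(0,j)}}\frac{\gcd(a_j,a_{i'}-a_i)}{a_j}.
\]
Then \(\rho(Q)\le1-c_0\lambda^2+\theta e^{\lambda K}\) for every
\(0<\lambda\le1\).
\end{proposition}

\begin{proof}
Let \(h=a_j\), and apply Lemma~\ref{lem:bumps} with \(\sigma=\sigma_{0j}\le1/3\).
Set \(b(v,z)=\lambda\sum_l\epsilon_{l,z}g_l(v)\), where the \(\epsilon_{l,z}\) are
independent uniform signs. Among the residues \(z+a_id\in\Z_h\), those with
indices \(0\) and \(j\) always coincide. By a union bound, some other pair
coincides with probability at most \(\theta\). If no other pair does, then the
average of \(\prod_i(1+b_i)\) over the signs is
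\[
X=1+\lambda^2\sum_lg_l(L_0)g_l(L_j)\ge0.
\]
In every case this average is at most \((1+\lambda)^K\le X+e^{\lambda K}\). Since
\(\E X\le1-c_0\lambda^2\), Lemma~\ref{lem:bias} gives the result.
\end{proof}

\section{A coloring of the torus}\label{sec:torus}

From now on \(D\) may be any common denominator of \(Q\). Put
\(A=\{a_0,\dots,a_k\}\) and \(\ell=\log D\). Let \(H\) be a positive integer. Call
an integer \(1\le\nu\le D\) \emph{\(H\)-crowded} if at least \(K/20\) elements of
\(A\) lie in a union of at most \(H\) residue classes modulo \(\nu\). Let
\(\Lambda_H\) be the least common multiple of all \(H\)-crowded integers.

\begin{proposition}\label{prop:torus}
There is an absolute integer \(m_0\) with the following property. Let
\(m\ge m_0\) be an integer and \(H=\lceil2\cdot10^4m\ell\rceil\). If
\begin{equation}\label{eq:hyp}
m^2\ell\le K\qquad\text{and}\qquad m\log\Lambda_H\le10^{-4}K,
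\end{equation}
then \(P(Q)\le m^{-K/5}\).
\end{proposition}

We prove this in the rest of the section, and write \(\Lambda=\Lambda_H\). Since
\(D+1\ge K\ge m^2\log2\), a large choice of \(m_0\) makes \(m\), \(K\), and \(D\)
larger than any given absolute constant. We use this without further comment.
The first inequality in \eqref{eq:hyp} alone gives
\begin{equation}\label{eq:H}
\ell\ge1,\qquad D^m\le e^{K/m},\qquad
H\le3\cdot10^4m\ell\le\frac{3\cdot10^4K}m\le\frac K{40}.
\end{equation}

\subsection{Cubes, boxes, and word counts}

Identify \(\T^m\) with \([0,1)^m\), and let \(\|\cdot\|\) denote the distance to
\(\Z^m\) in the maximum norm. All intervals below are closed on the left and
open on the right. Put \(M=2D^2\Lambda\), and divide \(\T^m\) into \(M^m\)
\emph{cubes} of side \(1/M\).

For a second partition, cut \([0,1)\) at the points \(e_j\) and \(1-e_j\), where
\[
e_j=\frac12\Bigl(1+\frac1{2D}\Bigr)^{-j}\qquad(0\le j\le D^3).
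\]
This produces \(2D^3+2\) intervals. The two \emph{end intervals} have length at
most \(e^{-D^2/3}\le m^{-2K}\). Every other interval \(I\) satisfies
\begin{equation}\label{eq:mesh}
|I|\le\frac{\min\{t,1-t\}}{2D}\le\frac1{4D}\qquad\text{for all }t\in I.
\end{equation}
A \emph{box} is a product of \(m\) intervals of this partition. For \(z\in\T^m\),
let \(y(z)\in[0,1)^m\) represent \(\Lambda z\). The \emph{cell} of \(z\) is the pair
consisting of the cube containing \(z\) and the box containing \(y(z)\).

For \(x,d\in\T^m\), put \(z_i=x+a_id\) and \(y_i=y(z_i)\). The \emph{cube word} of
\((x,d)\) is the sequence of cubes containing \(z_0,\dots,z_k\). The \emph{box
word} is the sequence of boxes containing \(y_0,\dots,y_k\). Together they form
the \emph{cell word}. We call the pair \((x,d)\), and its cube and cell words,
\emph{repeating} if some cube occurs at least twice.

\begin{lemma}\label{lem:torsion}
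If \((x,d)\) is repeating, then \(d=\xi+u\) in \(\T^m\), where \(\xi\) has finite
order \(\nu\le D\) and \(u\in\R^m\) satisfies \(|u|_\infty<1/M\). Moreover,
\(a_i\equiv a_j\pmod\nu\) whenever \(z_i\) and \(z_j\) lie in the same cube.
\end{lemma}

\begin{proof}
A repeated cube gives \(1\le h\le D\) and \(u'\in\R^m\) with \(hd\equiv u'\) and
\(|u'|_\infty<1/M\). Put \(u=u'/h\) and \(\xi=d-u\), so that \(h\xi=0\). If \(z_i\)
and \(z_j\) share a cube, then
\[
\|(a_j-a_i)\xi\|<\frac{1+D}M\le\frac1D\le\frac1\nu.
\]
The coordinates of \(\xi\) are multiples of \(1/\nu\). Hence \((a_j-a_i)\xi=0\), and
\(\nu\) divides \(a_j-a_i\).
\end{proof}

\begin{lemma}\label{lem:words}
The following bounds hold.
\begin{enumerate}
\item There are at most \(D^{12m}\) box words and at most \(e^{K/1600}\) cell
words.
\item A given cube occurs in at most \(D^{8m}\) repeating cube words.
\item Repeating pairs induce at most \(D^{8m}\) partitions of \(\{0,\dots,k\}\)
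according to cubes.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider one coordinate and a partition of \([0,1)\) into \(N\) intervals. For
\(x,d\in[0,1)\), the real number \(x+a_id\) lies in \([0,D+1)\). Its interval
modulo one is determined by comparison with \((D+1)N\) fixed points. By
Lemma~\ref{lem:arrangement}, there are at most
\((K(D+1)N+1)^2\le(2D^2N)^2\) sequences of intervals. Apply this in every
coordinate to \((\Lambda x,\Lambda d)\) with \(N=2D^3+2\), and to \((x,d)\) with
\(N=M\). We get at most \(D^{12m}\) box words and at most \(D^{10m}\Lambda^{2m}\)
cube words. By \eqref{eq:hyp}, the product of these bounds is at most
\(\exp(22K/m+2\cdot10^{-4}K)\le e^{K/1600}\). This proves (i).

For (ii), fix an index \(j\) at which the given cube occurs, and fix the point
\(\xi\) of Lemma~\ref{lem:torsion}. There are at most \(KD^{m+1}\) choices. We have
\[
z_i=z_j+(a_i-a_j)\xi+(a_i-a_j)u.
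\]
Let \(z_j\) vary in the cube and \(u\) vary subject to \(|u|_\infty<1/M\). Each
coordinate of the right side, computed in \(\R\), stays in a fixed interval of
length \((2D+1)/M\). This interval contains at most \(2D+2\) multiples of \(1/M\).
Lemma~\ref{lem:arrangement} gives at most \((K(2D+2)+1)^2\le D^5\) sequences in
each coordinate. The total is at most \(KD^{6m+1}\le D^{8m}\).

For (iii), translate \(x\) by an element of \(M^{-1}\Z^m\) so that \(z_0\) lies in
\([0,1/M)^m\). This permutes the cubes and preserves the partition, so (ii)
applies.
\end{proof}

\subsection{Balancing the cells}

A cell is \emph{heavy} in a cell word if it occurs more than \(K/H\) times. There
are fewer than \(H\) heavy cells. The word is \emph{concentrated} if its heavy
cells occupy at least \(K/20\) positions, and \emph{spread} otherwise. We use
the same terms for the pair \((x,d)\). By \eqref{eq:H}, every concentrated pair
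is repeating.

\begin{lemma}\label{lem:balance}
There is a coloring \(f\) of the cells by \(\pm1\) such that each color occupies
at least \(9K/20\) positions in every spread cell word.
\end{lemma}

\begin{proof}
Color the cells independently and uniformly. For each spread cell word,
consider the event that the sum of the colors over the positions of non-heavy
cells exceeds \(K/20\) in absolute value. There are at least \(19K/20\) such
positions, so it suffices to avoid all these events.

The squared multiplicities of the non-heavy cells sum to at most \(K^2/H\). By
\eqref{eq:hoeffding}, each event has probability at most
\(2e^{-H/800}\le2D^{-25m}\). For a non-repeating word all multiplicities are
one, and the probability is at most \(2e^{-K/800}\). By Lemma~\ref{lem:words}, the
probabilities of the events involving a given cell sum to at most
\[
D^{20m}\cdot2D^{-25m}+e^{K/1600}\cdot2e^{-K/800}\le\frac1{4K}.
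\]
Each event involves at most \(K\) cells, so Lemma~\ref{lem:LLL} applies.
\end{proof}

\subsection{Regular pairs}

Put \(\omega=m^{-4K/m}\). The \emph{key} of \(z\in\T^m\) consists of the box
containing \(y(z)\) and the integer \(\lfloor|y(z)|_2^2/\omega\rfloor\), where
\(|\cdot|_2\) is the Euclidean norm. Call \((x,d)\) \emph{regular} if no
coordinate of any \(y_i\) lies in an end interval, and
\[
\|h\Lambda d\|\ge D\sqrt\omega\qquad(1\le h\le D).
\]
For uniform \((x,d)\), each \(y_i\) and each \(h\Lambda d\) is uniform. Therefore
\begin{equation}\label{eq:irregular}
\Prob\bigl((x,d)\text{ is not regular}\bigr)
\le\bigl(2Km+D(2D)^m\bigr)m^{-2K}\le D^{3m}m^{-2K}\le m^{-K}.
\end{equation}

\begin{lemma}\label{lem:keys}
If \((x,d)\) is regular, then no key is shared by three of \(z_0,\dots,z_k\).
\end{lemma}

\begin{proof}
Suppose that the indices \(i<j<l\) share a key. Put \(h=a_j-a_i\) and
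\(h'=a_l-a_i\). The vector \(h'(y_j-y_i)-h(y_l-y_i)\) lies in \(\Z^m\). By
\eqref{eq:mesh} its maximum norm is at most \(1/2\), so it is zero. Hence
\(y_j=y_i+hv\) and \(y_l=y_i+h'v\) for some \(v\in\R^m\), and
\(|v|_2\ge\|h\Lambda d\|/h\ge\sqrt\omega\). Now
\[
h'|v|_2^2=\frac{|y_l|_2^2-|y_j|_2^2}{h'-h}-\frac{|y_j|_2^2-|y_i|_2^2}{h}.
\]
The left side is at least \(2\omega\). Both numerators on the right have absolute
value less than \(\omega\), which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:affine}
If \((x,d)\) is regular and concentrated, then there is \(v\in\R^m\) such that
\(y_i=y_0+a_iv\) in \(\R^m\) for all \(i\).
\end{lemma}

\begin{proof}
Take \(\xi,u,\nu\) from Lemma~\ref{lem:torsion}. The elements of \(A\) belonging to
one heavy cell are congruent modulo \(\nu\). Thus \(\nu\) is \(H\)-crowded, and so it
divides \(\Lambda\). It follows that \(\Lambda d\equiv v\), where \(v=\Lambda u\)
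satisfies \(|v|_\infty<1/(2D^2)\).

Choose distinct indices \(i,j\) in one heavy cell. The vectors \(y_j-y_i\) and
\((a_j-a_i)v\) are congruent modulo \(\Z^m\). Both have maximum norm at most
\(1/(2D)\), so they are equal. By \eqref{eq:mesh}, in each coordinate \(t\) we have
\[
|v_t|\le|y_{j,t}-y_{i,t}|\le\frac{\min\{y_{i,t},1-y_{i,t}\}}{2D}.
\]
For every \(l\), the point \(y_i+(a_l-a_i)v\) therefore lies in \((0,1)^m\). It is
congruent to \(y_l\), and hence equals \(y_l\).
\end{proof}

\subsection{Sparse flips}

\begin{proof}[Proof of Proposition~\ref{prop:torus}]
Fix \(f\) as in Lemma~\ref{lem:balance}. Give each of the finitely many keys an
independent sign \(\eta\), equal to \(-1\) with probability \(m^{-9/10}\). Define
\[
F(z)=f(\text{cell of }z)\cdot\eta(\text{key of }z).
\]
Call \((x,d)\) monochromatic if \(F(z_0)=\cdots=F(z_k)\).

First let \((x,d)\) be regular and spread. For all its points to receive a
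prescribed color, \(\eta\) must equal \(-1\) at a specified set of at least
\(9K/20\) positions. By Lemma~\ref{lem:keys}, these carry at least \(9K/40\)
distinct keys. Hence
\begin{equation}\label{eq:spread}
\Prob_\eta\bigl((x,d)\text{ is monochromatic}\bigr)\le2m^{-81K/400}.
\end{equation}

Next consider regular concentrated pairs. The \emph{record} of such a pair
consists of its partition of the indices according to cubes, its box word, and
the sequence \((\lfloor|y_i|_2^2/\omega\rfloor)_i\). By Lemma~\ref{lem:affine},
\(|y_i|_2^2=\alpha+\beta a_i+\gamma a_i^2\) for some real
\(\alpha,\beta,\gamma\). The last sequence is determined by comparing these \(K\)
values with the positive multiples of \(\omega\) up to \(m\). By
Lemma~\ref{lem:arrangement}, it has at most
\((Km/\omega+1)^3\le D^mm^{12K/m}\) possible values. By Lemma~\ref{lem:words},
there are at most \(D^{21m}m^{12K/m}\) records.

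A record determines the key at every position and the set of positions of each
heavy cell. If a pair with this record is monochromatic, then \(\eta\) is
constant on each of these sets. There are at most \(2^H\) choices of the
constants. A consistent choice prescribes \(\eta\) on at least \(K/40\) distinct
keys, by Lemma~\ref{lem:keys}. Using \eqref{eq:H}, we see that the probability
that some regular concentrated pair is monochromatic is at most
\begin{align*}
D^{21m}m^{12K/m}\,2^H\bigl(1-m^{-9/10}\bigr)^{K/40}
&\le\exp\left(\frac Km\Bigl(21+12\log m+3\cdot10^4-\frac{m^{1/10}}{40}\Bigr)\right)\\
&\le\frac12.
\end{align*}

Condition on the event that no regular concentrated pair is monochromatic.
This at most doubles the probability in \eqref{eq:spread}. Now average over
\((x,d)\) and use \eqref{eq:irregular}. For some choice of \(\eta\), the
monochromatic pairs have measure at most
\(m^{-K}+4m^{-81K/400}\le m^{-K/5}\).
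\end{proof}

\section{From the torus to constellation patterns}\label{sec:completion}

It remains to bound \(\Lambda_H\), first for every pattern and then for a random
one.

\subsection{Arbitrary patterns}

\begin{lemma}\label{lem:sieve}
If \(H\le K/40\), then \(\log\Lambda_H\le800H\ell\).
\end{lemma}

\begin{proof}
Every divisor of an \(H\)-crowded integer is \(H\)-crowded. Thus \(\log\Lambda_H\) is
the sum of \(\log p\) over the \(H\)-crowded prime powers \(p^e\), \(e\ge1\). For each
of these, some \(s\ge K/20\ge2H\) elements of \(A\) lie in at most \(H\) classes. By
the Cauchy--Schwarz inequality, the number of ordered pairs \(i\ne j\) with
\(p^e\mid a_i-a_j\) is at least
\[
\frac{s^2}H-s\ge\frac{s^2}{2H}\ge\frac{K^2}{800H}.
\]
Summing with weights \(\log p\), we obtain
\[
\frac{K^2}{800H}\log\Lambda_H\le\sum_{i\ne j}\log|a_i-a_j|\le K^2\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
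By Lemma~\ref{lem:torus-transfer}, it suffices to prove
\begin{equation}\label{eq:P-bound}
P(Q)\le\left(\frac{C\log D}{\sqrt k}\right)^{K/5}.
\end{equation}
Let \(m=\lfloor10^{-6}\sqrt K/\ell\rfloor\). If \(m<m_0\), then the right side is at
least \(1\) for a large enough \(C\). Suppose that \(m\ge m_0\), and define \(H\) as in
Proposition~\ref{prop:torus}. Then \(m^2\ell\le K\), so \eqref{eq:H} holds.
Lemma~\ref{lem:sieve} gives
\[
m\log\Lambda_H\le2.4\cdot10^7\,m^2\ell^2\le10^{-4}K.
\]
Hence \(P(Q)\le m^{-K/5}\). Since \(1/m\le2\cdot10^6\ell/\sqrt K\), this proves
\eqref{eq:P-bound}.
\end{proof}

\subsection{Typical patterns}

A uniform member of \(\mathcal P(k,D)\) is given by
\(A=\{0,D,t_1,\dots,t_{k-1}\}\), where \((t_1,\dots,t_{k-1})\) is a uniformly random
sequence of distinct elements of \([D-1]\). Put \(C_1=4\cdot9^{50}\).

\begin{lemma}\label{lem:random}
Suppose that \(K\) exceeds a suitable absolute constant and \(H\le K/40\). Then
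\(\log\Lambda_H\le2C_1H\) with probability at least \(1-e^{-K}\).
\end{lemma}

\begin{proof}
Let \(s=\lceil K/50\rceil\). If \(\nu\) is \(H\)-crowded, then at least
\(K/20-2\ge H+s\) of the \(t_i\) lie in at most \(H\) classes modulo \(\nu\). Choose
one of them from each class that they meet. We obtain disjoint index sets
\(S,S'\) with \(|S|\le H\) and \(|S'|=s\), such that every \(t_i\) with \(i\in S'\) is
congruent to some \(t_j\) with \(j\in S\).

There are at most \(3^K\) choices of \((S,S')\). For a fixed choice, reveal the
entries indexed by \(S\) and then those indexed by \(S'\). At each step of the
second stage, at least \(D/2\) values are available, and at most \(2HD/\nu\) of
them lie in the required classes. Thus \(\nu\) is \(H\)-crowded with probability at
most \(3^K(4H/\nu)^s\). Moreover,
\[
3^K\sum_{\nu>C_1H}\Bigl(\frac{4H}\nu\Bigr)^s
\le3^K\,\frac{C_1H}{s-1}\Bigl(\frac4{C_1}\Bigr)^s\le2C_13^{-K}\le e^{-K}.
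\]
Outside an event of this probability, \(\Lambda_H\) divides
\(\lcm(1,\dots,C_1H)\). The lemma follows from the Chebyshev bound
\(\lcm(1,\dots,N)\le e^{2N}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
For (i), let \(m=\lfloor10^{-5}\sqrt{K/(C_1\ell)}\rfloor\). If \(m<m_0\), the
assertion is trivial for a large enough \(C\). Otherwise \(m^2\ell\le K\), so \(K\)
is large and \eqref{eq:H} holds. By Lemma~\ref{lem:random}, with probability at
least \(1-e^{-K}\) we have
\[
m\log\Lambda_H\le6\cdot10^4C_1m^2\ell\le10^{-4}K.
\]
Proposition~\ref{prop:torus} and Lemma~\ref{lem:torus-transfer} then give
\(\mu(Q)\le m^{-K/5}\le(C\ell/k)^{K/10}\).

For (ii), fix \(0<\varepsilon<1\) with \(C\varepsilon\le4^{-10}\). If
\(\ell\le\varepsilon k\), then (i) gives \(\rho(Q)\le2^k4^{-K}<1/2\) with
probability at least \(1-e^{-k}\). Bounded values of \(k\) are covered by
Theorem~\ref{thm:uniform}. We may therefore assume that \(k\) is large and
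\(D>e^{\varepsilon k}\).

Given all the other entries, \(t_l\) is uniform on at least \(D/2\) elements of
\([D-1]\). For integers \(a\) and \(1\le h\le D\) determined by those entries, it
follows that
\begin{equation}\label{eq:gcd}
\E\gcd(h,t_l-a)\le\sum_{g\mid h}g\cdot\frac{2D/g}{D/2}\le8\sqrt D,
\end{equation}
where the expectation is conditional on the other entries. Let \(Z\) be the sum
of \(\gcd(t_j,a-a')\) over all \(j\) and all pairs \(\{a,a'\}\subseteq A\) other than
\(\{0,t_j\}\). If the pair contains some \(t_l\) with \(l\ne j\), then
\eqref{eq:gcd} applies with \(h=t_j\). Otherwise the summand equals
\(\gcd(D,t_j)\), and \eqref{eq:gcd} applies with \(h=D\). Hence
\(\E Z\le4K^3\sqrt D\).

By Markov's inequality, \(Z\le D^{3/4}/4\) except with probability at most
\(16K^3D^{-1/4}\). Also, some \(t_j\) lies in \([D/4,D/2]\) except with probability at
most \((4/5)^{k-1}\). These two probabilities sum to at most \(e^{-ck}\) for a
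small absolute \(c\). When both properties hold, the point \(t_j/D\) satisfies the
hypothesis of Proposition~\ref{prop:isolated} with \(\theta\le D^{-1/4}\). Here we
use that \(\theta\) is unchanged when all the \(a_i\) are divided by a common
factor. Taking \(\lambda=\varepsilon/8\), we get for large \(k\)
\[
\rho(Q)\le1-\frac{c_0\varepsilon^2}{64}+e^{-\varepsilon k/4+\varepsilon K/8}
<1-\frac{c_0\varepsilon^2}{128}.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:applications}

Both applications use \eqref{eq:P-bound}, and \(C\) denotes the constant in that
inequality.

\subsection{Subpatterns with a small denominator}

The denominator in Theorem~\ref{thm:super} only has to be controlled on part of
the pattern.

\begin{corollary}
Suppose that \(k'+1\ge3\) of the points of \(Q\), after translation and rescaling,
form a pattern \(Q'\) with common denominator \(D'\). Then
\[
\mu(Q)\le\left(\frac{C\log D'}{\sqrt{k'}}\right)^{(k'+1)/5}.
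\]
\end{corollary}

\begin{proof}
Let \(a_j\) be the least element of \(A\) belonging to the subpattern. The map
\((x,d)\mapsto(x+a_jd,d)\) preserves the uniform measure on
\(\T^m\times\T^m\). Discarding the other points therefore gives
\(P(Q)\le P(Q')\). Apply \eqref{eq:P-bound} to \(Q'\) and
Lemma~\ref{lem:torus-transfer} to \(Q\).
\end{proof}

For example, \(\rho(Q)^{1/k}\to0\) as \(k\to\infty\) if \(k'\) is at least a fixed
positive fraction of \(k\) and \(\log D'=o(\sqrt k)\). The remaining points may be
arbitrary rationals.

\subsection{Avoiding constellations altogether}

Lemma~\ref{lem:torus-transfer} has no error term. This extends the two-color
superexponential bound of \cite{OAI26} from progressions to all patterns with
\(\log D=o(\sqrt k)\).

\begin{corollary}
If \(k\ge2\) and
\[
n\le\left(\frac{\sqrt k}{C\log D}\right)^{(k+1)/10},
\]
then some two-coloring of \([n]\) has no monochromatic \(Q\)-constellation.
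\end{corollary}

\begin{proof}
We have \(N_Q(n)<n^2\), and \eqref{eq:P-bound} gives \(P(Q)\le n^{-2}\). By
Lemma~\ref{lem:torus-transfer}, some coloring \(\chi\) has \(M_Q(\chi)<1\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS16}
N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{Behrend46}
F. A. Behrend, On sets of integers which contain no three terms in arithmetical
progression, \emph{Proc. Nat. Acad. Sci. U.S.A.} 32 (1946), 331--332.

\bibitem{BCG10}
S. Butler, K. P. Costello, and R. Graham, Finding patterns avoiding many
monochromatic constellations, \emph{Experiment. Math.} 19 (2010), 399--411.

\bibitem{CE23}
K. P. Costello and G. Elvin, Avoiding monochromatic solutions to 3-term
equations, \emph{J. Comb.} 14 (2023), 281--304.

\bibitem{DMPT24}
D. Dong, N. Mani, H. T. Pham, and J. Tidor, On monochromatic solutions to linear
equations over the integers, arXiv:2410.13758.

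\bibitem{FH26}
J. Fox and Z. Hunter, Three-color van der Waerden numbers grow
super-exponentially, arXiv:2606.02541.

\bibitem{Gallagher71}
P. X. Gallagher, A larger sieve, \emph{Acta Arith.} 18 (1971), 77--81.

\bibitem{Goodman59}
A. W. Goodman, On sets of acquaintances and strangers at any party,
\emph{Amer. Math. Monthly} 66 (1959), 778--783.

\bibitem{Hoeffding63}
W. Hoeffding, Probability inequalities for sums of bounded random variables,
\emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{KLM21}
N. Kam\v{c}ev, A. Liebenau, and N. Morrison, On uncommon systems of equations,
arXiv:2106.08986.

\bibitem{LP12}
L. Lu and X. Peng, Monochromatic 4-term arithmetic progressions in 2-colorings
of \(\Z_n\), \emph{J. Combin. Theory Ser. A} 119 (2012), 1048--1065.

\bibitem{OAI26}
OpenAI, Quantitative superexponential bounds for van der Waerden numbers,
preprint, September 23, 2026, \url{https://github.com/openai/math}.

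\bibitem{PRS08}
P. A. Parrilo, A. Robertson, and D. Saracino, On the asymptotic minimum number
of monochromatic 3-term arithmetic progressions, \emph{J. Combin. Theory Ser. A}
115 (2008), 185--192.

\bibitem{RZ98}
A. Robertson and D. Zeilberger, A 2-coloring of \([1,N]\) can have
\((1/22)N^2+O(N)\) monochromatic Schur triples, but not less!,
\emph{Electron. J. Combin.} 5 (1998), R19.

\bibitem{Sc99}
T. Schoen, The number of monochromatic Schur triples, \emph{European J. Combin.}
20 (1999), 855--866.

\bibitem{Th89}
A. Thomason, A disproof of a conjecture of Erd\H{o}s in Ramsey theory,
\emph{J. London Math. Soc.} (2) 39 (1989), 246--255.

\bibitem{YM26}
G. Yang and Y. Mao, Complete resolution of the Butler--Costello--Graham
conjecture on monochromatic constellations, arXiv:2604.02115.

\end{thebibliography}

\end{document}
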